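\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A.\arabic{assumption}}
\newtheorem{remark}{Remark}

\title{Identification of Causal Effects with Outcomes\\ Truncated by Death without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When some subjects in a medical study die before the outcome is measured, a natural target is the survivor average causal effect. Wang, Zhou and Richardson (2017) identified it with a substitution variable, provided that exposure never causes death or that the association between the two potential survivals is known. In this paper we determine what a substitution variable identifies when neither is assumed. Each arm confines the always-survivor probability, viewed as a function of the substitution variable, to a plane, and with three or more levels the two planes typically meet in a line. Only one scalar per covariate value is then undetermined. Under assumptions strictly weaker than those of the original identification theorem, we obtain the sharp identified set as an explicit interval, which is a single point whenever monotonicity happens to hold. We give five alternatives to monotonicity, each of which restores point identification. We also find the identified set when no relevance condition is imposed, and treat the case in which monotonicity and the exclusion restriction both fail. Exact numerical examples illustrate the results and their limits.
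\end{abstract}

\section{Introduction}

Many clinical studies concern an outcome that exists only for subjects who are alive at follow-up. Consider a trial comparing an aggressive chemotherapy with a milder one in terms of quality of life after one year. The aggressive regimen may save some patients and kill others through its toxicity. Each arm then contains survivors who would have died in the other, and a comparison of survivors mixes the effect of treatment with a difference between populations. The survivor average causal effect avoids this by restricting attention to patients who would live under both regimens (Robins, 1986; Frangakis and Rubin, 2002).

Randomization alone yields only bounds on this effect (Zhang and Rubin, 2003; Imai, 2008). Semenova et al.\ (2026) give their sharp form with general covariates and without monotonicity. Ding et al.\ (2011) obtained point identification from a baseline variable that predicts the latent survival type and is otherwise unrelated to the outcome. Wang et al.\ (2017) called this a substitution variable and allowed for measured common causes of exposure, survival and outcome. Their main result, Theorem 1 of that paper, assumes monotonicity: exposure causes no deaths. As they observed, this is hard to justify in a trial. Their Theorem 2 drops it, but takes the association between the potential survivals to be a known function of all baseline variables.

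Much subsequent work retains one of these two requirements. The auxiliary-variable theory of Jiang and Ding (2021) needs the distribution of the principal strata to be identified first, and the longitudinal method of Zhao et al.\ (2026) assumes monotonicity. Tong et al.\ (2025) and Chen et al.\ (2026), working under or near principal ignorability, treat the odds ratio between the potential survivals as a sensitivity parameter. Ding et al.\ (2011) did estimate the size of the harmed stratum, under further assumptions. Two other papers are especially close to ours. Jiang et al.\ (2016) considered several trials with a binary outcome observed on every subject; without monotonicity they showed that three trials are necessary, and obtained local identification only. Trangucci et al.\ (2022) obtained global identification by tensor decomposition, using two auxiliary variables that are independent given the principal stratum.

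In this article we solve the identification problem for a single substitution variable with no restriction on the joint distribution of the potential survivals. Theorem~\ref{thm:bounds} gives the sharp identified set and a necessary and sufficient condition for it to be a point. It contains Theorem 1 of Wang et al.\ (2017) as a special case. It also shows that monotonicity cannot simply be deleted from that theorem, however rich the substitution variable is. Theorem~\ref{thm:point} gives five replacements, each leading to a strictly larger model in which the effect is identified. For instance, monotonicity need hold only at one unknown level of the substitution variable, in an unknown direction. Alternatively, either of the sensitivity parameters mentioned above can be learned from the data if it does not vary with the substitution variable. Theorem~\ref{thm:general} gives the identified set for an arbitrary observed law, with no rank conditions, and Theorem~\ref{thm:ni} relaxes the exclusion restriction.

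Within one arm, we use the fact that an excluded variable determines a two-component mixture up to two parameters, which is due to Henry et al.\ (2014). Our main step is to combine the two arms, whose mixtures have different components but share one weight function.

\section{Data structure, notation and causal estimand}

We follow the notation of Wang et al.\ (2017). Let $Z$ be a binary exposure, and let $W=(X,A)$ consist of baseline covariates $X$ and a substitution variable $A$, each a random vector with an arbitrary distribution. Under exposure $z$ a subject has survival indicator $S(z)$ and outcome $Y(z)$, which is real if $S(z)=1$ and equals $*$ otherwise. We observe $Z$, $W$, $S=S(Z)$ and $Y=Y(Z)$. The survival type $G$ is $\LL$, $\LD$, $\DL$ or $\DD$ according as $\{S(1),S(0)\}$ is $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$. These are the always-survivor, protected, harmed and doomed strata. The estimand is
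\[
\Delta_{\LL}=E\{Y(1)-Y(0)\mid G=\LL\}.
\]

Apart from the distribution of $(W,Z)$, the observed law is described by the measures $\nu_z$, where
\[
\nu_z(B)=\pr(S=1,Y\in B\mid Z=z,W),\qquad p_z=\nu_z(\mathbb R),\qquad r_z=\int y\,\nu_z(dy).
\]
Write $\pi_g=\pr(G=g\mid W)$ and $\pi=\pi_{\LL}$. Let $g_1=\LD$ and $g_0=\DL$, so that survivors in arm $z$ have type $\LL$ or $g_z$. Throughout, $0<\pr(Z=1\mid W)<1$ almost surely, $\pr(G=\LL)>0$ and $E\int|y|\,\nu_z(dy)<\infty$.

We usually fix $X=x$ and regard these quantities as functions of $a$. Equalities, spans and linear independence are then understood almost everywhere for the distribution of $A$ given $X=x$, and $E_x$ denotes expectation under that distribution. Stratum $g$ is \emph{present} at $x$ if $E_x(\pi_g)>0$. The \emph{identified set} consists of the values of $\Delta_{\LL}$ over all laws of $\{W,Z,G,Y(0),Y(1)\}$ that satisfy the stated assumptions and reproduce the observed law.

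\section{Identification of the survivor average causal effect}

\subsection{The identification problem}

We begin with two assumptions that place no restriction on the distribution of $G$ given $W$.

\begin{assumption}[Ignorability]\label{a:ig}
$Z\ind G\mid W$, and $Z\ind Y(z)\mid W,G=\LL$ for $z=0,1$.
\end{assumption}

\begin{assumption}[Exclusion restriction]\label{a:er}
For $z=0,1$ and almost every $x$ at which $g_z$ is present, $A\ind Y(z)\mid Z=z,G,X=x$.
\end{assumption}

Randomization guarantees \ref{a:ig}. Under monotonicity, $S(1)\ge S(0)$, it is equivalent to the two ignorability assumptions of Wang et al.\ (2017), and \ref{a:er} concerns the exposed arm only. By \ref{a:ig} we have $\pi_{g_z}=p_z-\pi$ and $\pi_{\DD}=1-p_0-p_1+\pi$, so that
\begin{equation}\label{eq:frechet}
\max(0,p_0+p_1-1)\le\pi\le\min(p_0,p_1).
\end{equation}
Let $F_z$ and $H_z$ be the distributions of $Y$ given $Z=z$ and $X=x$ in strata $\LL$ and $g_z$, respectively. Wherever $g_z$ is present, \ref{a:er} gives
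\begin{equation}\label{eq:mix}
\nu_z=\pi F_z+(p_z-\pi)H_z=p_zH_z+\pi(F_z-H_z).
\end{equation}
Wang et al.\ (2017) solve \eqref{eq:mix} after specifying $\pi$. Monotonicity sets $\pi=p_0$. Their sensitivity analysis, following Roy et al.\ (2008) and Lee et al.\ (2010), sets
\begin{equation}\label{eq:rho}
\pi=(1-\rho)p_0p_1+\rho\min(p_0,p_1)
\end{equation}
for a given function $\rho=\rho(x,a)$. We instead treat $\pi$ as an unknown in \eqref{eq:mix}.

\subsection{Identifying the always-survivor probability up to scale}

The next two assumptions exclude degenerate forms of \eqref{eq:mix}. Both are removed in Section~\ref{sec:general}.

\begin{assumption}[Substitution relevance]\label{a:rel}
For almost every $x$, the function $\pi_{\LL}$ and those of $\pi_{\LD}$ and $\pi_{\DL}$ that are not zero are linearly independent.
\end{assumption}

\begin{assumption}[Separation]\label{a:sep}
For almost every $x$ at which both $\LD$ and $\DL$ are present, $F_0\ne H_0$ and $F_1\ne H_1$.
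\end{assumption}

Under monotonicity \ref{a:sep} is vacuous, and \ref{a:rel} follows from the relevance condition of Wang et al.\ (2017), which says that $\pi_{\LL}$ and $\pi_{\LD}$ are linearly independent at each $x$. Thus the assumptions of their Theorem 1 imply \ref{a:ig}--\ref{a:sep}. Section~\ref{sec:ex} shows that the converse is false.

For each $x$ define the space of functions of $a$
\[
V_z=\spn\{\nu_z(B):B\text{ Borel}\},
\]
and let
\[
\M=\{x:\ p_0,p_1\text{ are linearly independent, and }V_z\not\subseteq\spn(p_0,p_1)\text{ for }z=0,1\}.
\]
These depend only on the observed law. When $V_z\ne\spn(p_z)$, let $q_z=\nu_z((-\infty,y])$, where $y$ is the first rational in a fixed enumeration for which this function lies outside $\spn(p_z)$. Finally, put
\[
c=\pr(G=\LL\mid X=x),\qquad h=\pi/c,\qquad \Gamma_z=c(F_z-H_z).
\]

Proposition~\ref{prop:span} shows that on $\M$ everything in \eqref{eq:mix} is determined once $c$ is given. All proofs appear in the Supplementary Material.

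\begin{proposition}\label{prop:span}
Under \ref{a:ig} and \ref{a:er}, the following hold for almost every $x$.
\begin{enumerate}
\item[(I)] $x\in\M$ if and only if $\pi_{\LL},\pi_{\LD},\pi_{\DL}$ are linearly independent and $F_z\ne H_z$ for $z=0,1$.
\item[(II)] If $x\in\M$, then $V_0\cap V_1=\spn(\pi)$, and $h$, $H_z$ and $\Gamma_z$ are identified. Explicitly, there is a unique expansion $q_1=k_0p_0+k_1p_1+k_2q_0$, and
\begin{equation}\label{eq:h}
h=\frac{q_1-k_1p_1}{E_x(q_1-k_1p_1)},\qquad \nu_z=p_zH_z+h\Gamma_z,
\end{equation}
where the second equation has only one solution $(H_z,\Gamma_z)$.
\item[(III)] If \ref{a:rel} and \ref{a:sep} also hold, then $x\in\M$ if and only if both $\LD$ and $\DL$ are present. Outside $\M$, $\pi=\min(p_0,p_1)$.
\end{enumerate}
\end{proposition}

In particular, on $\M$ the outcome distributions in the protected and harmed strata are identified, although the sizes of these strata are not. So is the distribution of $A$ among always-survivors, whose density relative to that of $A$ given $X=x$ is $h$.

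\begin{remark}
By (I), on $\M$ assumptions \ref{a:rel} and \ref{a:sep} follow from \ref{a:ig}, \ref{a:er} and the observed law. Outside $\M$ they have content: they attribute a loss of rank to monotonicity rather than to a coincidence. If $A$ is binary then $\M$ is empty, and \ref{a:rel} forces monotonicity at each $x$, in an unspecified direction. The main gain therefore begins with three levels.
\end{remark}

\subsection{Sharp bounds without monotonicity}

It remains to find the possible values of $c$. For $x\in\M$ define the identified quantities
\begin{gather*}
c_L=\max\Big\{\esssup_{a:\,h>0}\frac{p_0+p_1-1}{h},\ \max_{z=0,1}\ \sup_{B:\,H_z(B)>0}\frac{-\Gamma_z(B)}{H_z(B)}\Big\},
\qquad c_U=\essinf_{a:\,h>0}\frac{\min(p_0,p_1)}{h},\\
\eta=\int y\,(H_1-H_0)(dy),\qquad \gamma=\int y\,(\Gamma_1-\Gamma_0)(dy).
\end{gather*}
For $x\notin\M$ let $p=\min(p_0,p_1)$, and set $c_L=c_U=E_x(p)$, $\eta=0$ and $\gamma=n_1-n_0$. Here $n_z=E_x(r_z)$ if $p_z=p$; otherwise $n_z=\mu_zE_x(p)$, where $r_z=\mu_zp+\mu_z'(p_z-p)$ with scalar coefficients.

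The room for $c$ to move up or down is measured, on $\M$, by the latent quantities
\[
\epsilon_U=\essinf_{a:\,\pi>0}\frac{\min(\pi_{\LD},\pi_{\DL})}{\pi_{\LL}},\qquad
\epsilon_L=\min\Big\{\essinf_{a:\,\pi>0}\frac{\pi_{\DD}}{\pi_{\LL}},\ \min_{z=0,1}\ \inf_{B:\,H_z(B)>0}\frac{F_z(B)}{H_z(B)}\Big\}.
\]
The following is our main result.

\begin{theorem}\label{thm:bounds}
Assume \ref{a:ig}--\ref{a:sep}.
\begin{enumerate}
\item[(I)] We have
\begin{equation}\label{eq:delta}
\Delta_{\LL}=\frac{E\{\gamma(X)+c(X)\eta(X)\}}{E\{c(X)\}},
\end{equation}
and the functions $c$ compatible with the observed law are exactly the measurable functions between $c_L$ and $c_U$. On $\M$, $c_L=c(1-\epsilon_L)$ and $c_U=c(1+\epsilon_U)$.
\item[(II)] The identified set of $\Delta_{\LL}$ is $[\Delta^-,\Delta^+]$, where $\Delta^+$ is the unique solution $\delta$ of
\begin{equation}\label{eq:root}
E\big[\gamma+\max\{c_L(\eta-\delta),\,c_U(\eta-\delta)\}\big]=0,
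\end{equation}
and $\Delta^-$ is the unique solution with $\min$ in place of $\max$.
\item[(III)] $\Delta^-=\Delta^+$ if and only if $\eta(x)=\Delta_{\LL}$ for almost every $x\in\M$ with $\epsilon_L+\epsilon_U>0$. In particular, $\Delta^-=\Delta^+$ whenever the true law satisfies monotonicity.
\end{enumerate}
\end{theorem}

Without covariates the endpoints are simply $\eta+\gamma/c_L$ and $\eta+\gamma/c_U$. If $\gamma\ne0$ and $\pi_{\LD}$ and $\pi_{\DL}$ are bounded away from zero, they differ, whatever the number of levels of $A$. The passage from \eqref{eq:delta} to \eqref{eq:root} is the device of Dinkelbach (1967), which Semenova et al.\ (2026) use for bounds without an exclusion restriction.

\subsection{Alternatives to the monotonicity assumption}

By Theorem~\ref{thm:bounds}, one further equation at each $x\in\M$ can be enough for identification. Theorem~\ref{thm:point} provides five.

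\begin{theorem}\label{thm:point}
Assume \ref{a:ig}--\ref{a:sep}. Fix one of the following conditions, and assume it at almost every $x$ at which both $\LD$ and $\DL$ are present. Then the distribution of $G$ given $W$ and $\Delta_{\LL}$ are identified.
\begin{enumerate}
\item[(a)] Monotonicity somewhere: $\epsilon_U=0$.
\item[(b)] Irreducibility: $\epsilon_L=0$.
\item[(c)] Common association: \eqref{eq:rho} holds with an unknown $\rho=\rho(x)$, and $p_0p_1$ and $\min(p_0,p_1)$ are linearly independent. The latter is automatic if $p_1-p_0$ does not change sign with $a$.
\item[(d)] Common odds ratio: $\pi_{\LL}\pi_{\DD}=\theta\,\pi_{\LD}\pi_{\DL}$ with an unknown finite $\theta=\theta(x)$, and $h^2$, $h(p_0+p_1)$ and $p_0p_1$ are linearly independent.
\item[(e)] A measurement on decedents: a variable $R$ is recorded for exposed subjects who die; $R\ind A\mid Z=1,G=g,X=x$ for $g=\DL,\DD$; the distribution of $R$ given $Z=1,G=g,X=x$ differs between these two strata; and $\pi_{\LL},\pi_{\DL},\pi_{\DD}$ are linearly independent.
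\end{enumerate}
\end{theorem}

Under monotonicity there is no $x$ at which anything is required, so each part extends Theorem 1 of Wang et al.\ (2017). None needs more than three levels of $A$, and the proof gives $c$ explicitly in each case.

When $A$ has finitely many levels, (a) says that at some level containing always-survivors, either nobody is harmed or nobody is protected. The level and the direction may be unknown and may change with $x$. Condition (b) can hold with no restriction on survival at all, for example when in one arm $F_z$ and $H_z$ are normal with equal variances and unequal means. The condition $\inf_BF_z(B)/H_z(B)=0$ comes from Blanchard et al.\ (2010). For a single mixture, Jochmans et al.\ (2017) combine an exclusion restriction with conditions on both tails; here one tail in one arm suffices.

Parts (c) and (d) bear on sensitivity analyses that vary a constant $\rho$ or $\theta$ over a grid. Given a substitution variable and the stated rank conditions, which involve only the observed law, at most one value on the grid is compatible with that law.

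In (e), $R$ may be a binary marker measured before death or a second baseline variable. The latter choice is in the spirit of Trangucci et al.\ (2022). When the outcome is not truncated we may take $R=Y$, with $A$ the index of a trial. This gives global identification of the stratum probabilities in the non-monotone model of Jiang et al.\ (2016), with the minimum of three trials. If $\pi_{\LD}$ and $\pi_{\DD}$ are also linearly independent, each of the four observed mixtures has known and linearly independent weights, so all principal effects are identified.

\subsection{Removing the relevance and separation assumptions}\label{sec:general}

We now assume only \ref{a:ig} and \ref{a:er}, and allow any observed law. This covers binary and irrelevant substitution variables. When $\dim V_z=2$ there are unique signed measures $K_z$ and $D_z$, depending on $x$, with $\nu_z=p_zK_z+q_zD_z$. Let $J_z$ be the interval $\{t:K_z+tD_z\ge0\}$.

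Call a measurable function $\pi$ of $w$ \emph{admissible} if $E(\pi)>0$, it satisfies \eqref{eq:frechet}, and for each $z$ and almost every $x$ at least one of the following holds:
\begin{enumerate}
\item[(i)] $\pi=p_z$;
\item[(ii)] $V_z=\spn(p_z)$;
\item[(iii)] $\dim V_z=2$ and $q_z=t\pi+t'(p_z-\pi)$ for some $t,t'\in J_z$.
\end{enumerate}
Condition (iii) is the two-parameter description of Henry et al.\ (2014) in our notation. For admissible $\pi$ define $n_z^-(x)$ and $n_z^+(x)$ as follows. If $\pi$ and $p_z$ are linearly independent at $x$, both equal $\mu_zE_x(\pi)$, where $r_z=\mu_z\pi+\mu_z'(p_z-\pi)$. Otherwise, with $Q_z(u)=\inf\{y:\nu_z((-\infty,y])\ge u\}$, they are the trimmed totals of Horowitz and Manski (1995),
\begin{equation}\label{eq:trim}
n_z^-=E_x\int_0^{\pi}Q_z(u)\,du,\qquad n_z^+=E_x\int_{p_z-\pi}^{p_z}Q_z(u)\,du.
\end{equation}

\begin{theorem}\label{thm:general}
The observed law arises from a law satisfying \ref{a:ig} and \ref{a:er} with $\pr(G=\LL\mid W)=\pi$ if and only if $\pi$ is admissible. The values of $\Delta_{\LL}$ over such laws form the interval
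\[
I(\pi)=\Big[\frac{E(n_1^--n_0^+)}{E(\pi)},\ \frac{E(n_1^+-n_0^-)}{E(\pi)}\Big].
\]
Hence, under \ref{a:ig}, \ref{a:er} and any restriction on the distribution of $G$ given $W$, possibly none, the identified set is the union of $I(\pi)$ over the admissible $\pi$ that obey the restriction.
\end{theorem}

The existence of an admissible $\pi$ is thus the entire testable content of the model. Taking $\pi=p_0$, or \eqref{eq:rho} with $\rho$ known, recovers under \ref{a:ig} the first two theorems of Wang et al.\ (2017), and gives sharp bounds when their relevance conditions fail at some values of $x$.

\subsection{Relaxing monotonicity and the exclusion restriction together}

Theorem 3 of Wang et al.\ (2017) lets $A$ affect the outcome additively, but requires monotonicity. We show that monotonicity can be dropped there too, without specifying $\rho$. Let $\mu_{z,g}=E(Y\mid Z=z,G=g,W)$.

\begin{assumption}[Common association]\label{a:rho}
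$p_0,p_1>0$, and \eqref{eq:rho} holds with an unknown $\rho=\rho(x)\in[0,1]$.
\end{assumption}

\begin{assumption}[No interaction]\label{a:ni}
There are functions $\tau,b_0,b_1$ of $x$ alone such that $\mu_{1,\LL}-\mu_{0,\LL}=\tau$, and $\mu_{z,g_z}-\mu_{z,\LL}=b_z$ wherever $\pi_{g_z}>0$.
\end{assumption}

Assumption \ref{a:ni} extends their no-interaction assumption to the harmed stratum. Define
\[
m_z=E(Y\mid Z=z,S=1,W),\qquad u_z=1-p_{1-z},\qquad v_z=\max(0,\,1-p_{1-z}/p_z).
\]
Theorem~\ref{thm:ni} says that the conditional effect $\tau$ is the intercept in a linear regression on $u_z$ and $v_z$. It does not use \ref{a:er}--\ref{a:sep}.

\begin{theorem}\label{thm:ni}
Assume \ref{a:ig}, \ref{a:rho} and \ref{a:ni}, and put $\beta_z=(1-\rho)b_z$ and $\beta_z'=\rho b_z$. For almost every $x$ the following hold.
\begin{enumerate}
\item[(I)] We have
\begin{equation}\label{eq:reg}
m_1-m_0=\tau+\beta_1u_1+\beta_1'v_1-\beta_0u_0-\beta_0'v_0,
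\end{equation}
and $\tau(x)$ is identified if $1\notin\spn(u_0,u_1,v_0,v_1)$.
\item[(II)] If it is also assumed that $\mu_{0,\LL}$ does not depend on $a$, then
\begin{equation}\label{eq:reg2}
m_z=\mu_{z,\LL}+\beta_zu_z+\beta_z'v_z\qquad(z=0,1)
\end{equation}
with constant intercepts, and $\tau(x)$ is identified if $1\notin\spn(u_z,v_z)$ for each $z$.
\item[(III)] If for some $z$ the pair $(\beta_z,\beta_z')$ is uniquely determined by \eqref{eq:reg}, or by \eqref{eq:reg2} in case (II), and is not $(0,0)$, then $\rho(x)=\beta_z'/(\beta_z+\beta_z')$ is identified.
\end{enumerate}
Consequently $\Delta_{\LL}=E(\pi\tau)/E(\pi)$ is identified if $\tau$ is identified and constant, or if both $\tau$ and $\rho$ are identified almost everywhere.
\end{theorem}

The rank condition in (II) holds for generic survival probabilities once $A$ has three levels. That in (I) holds generically with five levels, or four if $p_1-p_0$ does not change sign.

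\section{Model parameterization}

Theorem~\ref{thm:ni} applies to the most general parametric specification of Wang et al.\ (2017), their M.3, M.6 and M.8, which they fit at fixed values of $\rho$. For scalar $A$ it can be written as
\begin{gather}
p_z=\mathrm{expit}(\xi_{z0}+X^{T}\xi_{z1}+A\xi_{z2}),\label{eq:logit}\\
\mu_{z,\LL}=\alpha_0+X^{T}\alpha_1+A\alpha_2+z\Delta_{\LL},\qquad \mu_{z,g_z}=\mu_{z,\LL}+b_z,\label{eq:lin}
\end{gather}
with $b_0$ and $b_1$ constant.

\begin{proposition}\label{prop:logit}
Assume \ref{a:ig}, \ref{a:rho}, \eqref{eq:logit} and \eqref{eq:lin}. If $\xi_{02}\xi_{12}>0$ and $A$ has a continuous distribution given $X$, then $\Delta_{\LL}$ is identified without knowledge of $\rho$.
\end{proposition}

The sign condition says that $A$ predicts survival in the same direction in both arms. If $\rho$ is constant, the model implies
\[
E(Y\mid Z,S=1,W)=\alpha_0+X^{T}\alpha_1+A\alpha_2+Z\Delta_{\LL}
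+Z(\beta_1u_1+\beta_1'v_1)+(1-Z)(\beta_0u_0+\beta_0'v_0).
\]
This suggests fitting \eqref{eq:logit} in each arm, forming $u_z$ and $v_z$, and reading $\Delta_{\LL}$ from a least squares fit among survivors, with any redundant regressors removed. No sensitivity parameter enters the procedure.

\section{Numerical examples}\label{sec:ex}

\subsection{A setting following \ref{a:ig}--\ref{a:sep}}

All calculations in this section are at the population level. There are no covariates, $Z$ is randomized, $A$ is uniform on its levels and $Y$ is binary. We represent an outcome distribution by its mean.

In Table~\ref{tab:ex}, equation \eqref{eq:rho} holds with $\rho=1/2$, and $(F_1,H_1,F_0,H_0)=(0.6,0.1,0.5,0.9)$. Hence $\Delta_{\LL}=0.1$. Some subjects are harmed at every level, but $p_1>p_0$ throughout, so the survival data alone do not reveal this.

\begin{table}[htbp]
\centering
\caption{Observed and latent probabilities in a trial without monotonicity}\label{tab:ex}
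\medskip
\begin{tabular}{c@{\qquad}cccc@{\qquad}cccc}
$a$&$p_0$&$p_1$&$r_0$&$r_1$&$\pi_{\LL}$&$\pi_{\LD}$&$\pi_{\DL}$&$\pi_{\DD}$\\[3pt]
1&0.4&0.5&0.240&0.20&0.30&0.20&0.10&0.40\\
2&0.4&0.9&0.208&0.28&0.38&0.52&0.02&0.08\\
3&0.8&0.9&0.416&0.47&0.76&0.14&0.04&0.06
\end{tabular}
\end{table}

The difference between survivor means is $-0.127$. Assuming monotonicity and solving \eqref{eq:mix} at levels 1 and 2 gives $-0.09$. Both have the wrong sign. The trimming bounds that treat $A$ as an ordinary covariate are $[-0.479,0.419]$, attained at $\pi=(0.24,0.3,0.7)$ and $\pi=(0.16,0.3,0.7)$.

To apply Theorem~\ref{thm:bounds} we may use $r_z$ in place of $q_z$, since $V_z=\spn(p_z,r_z)$. The table gives $r_1=1.125p_0+0.1p_1-1.25r_0$. Therefore
\[
h=(15,19,38)/24,\qquad \eta=-0.8,\qquad\gamma=0.432,\qquad c_L=42/95,\qquad c_U=48/95.
\]
The identified set is $[0.055,0.177]$. The sign of the effect is thus determined with no assumption on the joint distribution of $S(0)$ and $S(1)$. Adding condition (c) of Theorem~\ref{thm:point} gives $\rho=1/2$, $c=0.48$ and $\Delta_{\LL}=0.1$.

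\subsection{Settings in which relevance or separation fails}

Each pair of laws in Table~\ref{tab:counter} satisfies \ref{a:ig} and \ref{a:er}. Substitution in \eqref{eq:mix} shows that its two members have the same observed law, although their effects differ.

\begin{table}[htbp]
\centering
\small
\caption{Three pairs of observationally equivalent laws}\label{tab:counter}
\medskip
\begin{tabular}{ccccc}
$p_0$&$p_1$&$\pi$&$(F_1,H_1,F_0,H_0)$&$\Delta_{\LL}$\\[3pt]
$(0.5,0.5)$&$(0.5,0.5)$&$(0.5,0.25)$&$(0.6,0.4,0.4,0.6)$&$1/5$\\
&&$(0.25,0.5)$&$(0.5,0.7,0.5,0.3)$&$0$\\[4pt]
$(0.4,0.8)$&$(0.5,0.9)$&$(0.3,0.76)$&$(0.6,0.1,0.5,0.9)$&$1/10$\\
&&$(0.2,0.72)$&$(7/12,5/18,0.5,0.7)$&$1/12$\\[4pt]
$(0.4,0.4,0.8)$&$(0.5,0.9,0.9)$&$(6/19,0.4,0.8)$&$(23/40,0.1,0.5,0.5)$&$3/40$\\
&&$(14/45,0.4,0.78)$&$(53/90,4/45,0.5,0.5)$&$4/45$
\end{tabular}
\end{table}

In the first two pairs $A$ is binary, \ref{a:sep} holds, and $A$ is associated with $G$ among the survivors of each arm. The first pair satisfies condition (a). The second satisfies (c), with $\rho=1/2$ and $\rho=0$. So in these parts of Theorem~\ref{thm:point}, \ref{a:rel} cannot be weakened to relevance within each arm, and three levels cannot be reduced to two. The third pair satisfies \ref{a:rel} and (a), with $F_1\ne H_1$ but $F_0=H_0$. So separation in one arm is not enough for part (a).

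\section{Discussion}

A substitution variable carries information about the survival types as well as about the outcomes within them. With three or more levels, that information typically reduces the unknown association between the potential survivals from a function of $(x,a)$ to one number for each $x$. Theorem~\ref{thm:bounds} shows exactly how far that number is constrained, and Theorem~\ref{thm:point} shows how it can be fixed. The price is that, where subjects can be harmed, the exclusion restriction must hold in the control arm too.

Our results concern identification, and we have not developed inference or efficiency theory. The set $\M$ is defined by rank conditions, so estimates of $h$ will be unstable when the outcome distributions are poorly separated or the stratum probabilities are nearly collinear. The limits $c_L$ and $c_U$ are non-smooth functionals, and for continuous outcomes $c_L$ may depend on the tails. The intercept in Theorem~\ref{thm:ni} is an extrapolation to $p_0=p_1=1$ and may be imprecise when mortality is high. Confidence sets that remain valid near these boundaries are a natural subject for further work.

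\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blanchard, G., Lee, G. and Scott, C. (2010). Semi-supervised novelty detection. \emph{J. Mach. Learn. Res.} 11, 2973--3009.

Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: sharp sensitivity bounds for principal stratification. arXiv:2606.01669.

Ding, P., Geng, Z., Yan, W. and Zhou, X.-H. (2011). Identifiability and estimation of causal effects by principal stratification with outcomes truncated by death. \emph{J. Am. Statist. Assoc.} 106, 1578--91.

Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Manag. Sci.} 13, 492--8.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. \emph{Biometrics} 58, 21--9.

Henry, M., Kitamura, Y. and Salani\'e, B. (2014). Partial identification of finite mixtures in econometric models. \emph{Quant. Econ.} 5, 123--44.

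Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica} 63, 281--302.

Imai, K. (2008). Sharp bounds on the causal effects in randomized experiments with ``truncation-by-death''. \emph{Statist. Prob. Lett.} 78, 144--9.

Jiang, Z. and Ding, P. (2021). Identification of causal effects within principal strata using auxiliary variables. \emph{Statist. Sci.} 36, 493--508.

Jiang, Z., Ding, P. and Geng, Z. (2016). Principal causal effect identification and surrogate end point evaluation by multiple trials. \emph{J. R. Statist. Soc.} B 78, 829--48.

Jochmans, K., Henry, M. and Salani\'e, B. (2017). Inference on two-component mixtures under tail restrictions. \emph{Economet. Theory} 33, 610--35.

Lee, K., Daniels, M. J. and Sargent, D. J. (2010). Causal effects of treatments for informative missing data due to progression/death. \emph{J. Am. Statist. Assoc.} 105, 912--29.

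Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math. Mod.} 7, 1393--512.

Roy, J., Hogan, J. W. and Marcus, B. H. (2008). Principal stratification with predictors of compliance for randomized trials with 2 active treatments. \emph{Biostatistics} 9, 277--89.

Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Tong, J., Kahan, B., Harhay, M. O. and Li, F. (2025). Semiparametric principal stratification analysis beyond monotonicity. arXiv:2501.17514.

Trangucci, R., Chen, Y. and Zelner, J. (2022). Vaccine efficacy for binary post-infection outcomes under misclassification without monotonicity. arXiv:2211.16502.

Wang, L., Zhou, X.-H. and Richardson, T. S. (2017). Identification and estimation of causal effects with outcomes truncated by death. \emph{Biometrika} 104, 597--612.

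Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by ``death''. \emph{J. Educ. Behav. Statist.} 28, 353--68.

Zhao, R., Stensrud, M. and Wang, L. (2026). Causal inference for all: marginal estimands for outcomes truncated by death. arXiv:2607.00222.

\endgroup

\clearpage
\begin{center}\Large Supplementary Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Preliminaries}

\emph{Measurability.} Fix regular conditional distributions. Let $f$ be a vector of bounded measurable functions of $w$. Its components are linearly independent at $x$ exactly when $E_x(ff^T)$ is invertible, and then a function $\phi$ in their span has coefficient vector $\{E_x(ff^T)\}^{-1}E_x(f\phi)$. The coefficients in all our expansions are therefore measurable in $x$, and for $\phi=\nu_z(B)$ they are finite signed measures in $B$.

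By Dynkin's theorem, a finite-dimensional space containing $p_z$ and $\nu_z((-\infty,y])$ for all rational $y$ contains $V_z$. Likewise, an identity between finite kernels that holds almost everywhere for each such half-line holds almost everywhere for all Borel sets at once. Hence $\M$, $q_z$, $h$, $H_z$, $\Gamma_z$, $K_z$ and $D_z$ are measurable where we use them. So are $c_L$ and $c_U$: for fixed $t$, the inequality $tH_z+\Gamma_z\ge0$ can be checked on a countable generating algebra, and each inequality in \eqref{eq:frechet} for $th$ says that a positive part has zero mean under $E_x$.

\medskip
\emph{Constructing laws.} Given the observed law, call $(\pi,\lambda_0,\lambda_1)$ a \emph{decomposition} if $\pi$ is a measurable function satisfying \eqref{eq:frechet} with $E(\pi)>0$, and each $\lambda_z$ is a kernel with $0\le\lambda_z\le\nu_z$ and $\lambda_z(\mathbb R)=\pi$.

\begin{lemma}\label{lem}
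Every law that satisfies \ref{a:ig} and reproduces the observed law gives a decomposition, with $\lambda_z(B)=\pr(G=\LL,Y\in B\mid Z=z,W)$, and every decomposition arises in this way. Moreover,
\begin{equation}\label{eq:S1}
\Delta_{\LL}=E\Big\{\int y\,(\lambda_1-\lambda_0)(dy)\Big\}\Big/E(\pi).
\end{equation}
Assumption \ref{a:er} holds if and only if, for each $z$ and almost every $x$ at which $\pi\ne p_z$,
\begin{equation}\label{eq:S2}
\lambda_z=\pi F_z,\qquad \nu_z-\lambda_z=(p_z-\pi)H_z
\end{equation}
for probability measures $F_z$ and $H_z$ that do not depend on $a$.
\end{lemma}

\begin{proof}
Under \ref{a:ig}, $\pr(G=\LL\mid Z=z,W)=\pi$, so we obtain a decomposition. The second part of \ref{a:ig} gives $\lambda_z(B)=\pr\{G=\LL,Y(z)\in B\mid W\}$, which proves \eqref{eq:S1}. Given $Z=z$ and $W$, the distribution of $Y(z)$ is $\lambda_z/\pi$ in stratum $\LL$, is $(\nu_z-\lambda_z)/(p_z-\pi)$ in stratum $g_z$, and is degenerate at $*$ in the others. Since $0<\pr(Z=1\mid W)<1$, conditioning on $Z=z$ does not change the null sets of $W$. This proves the last assertion.

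Conversely, take a decomposition and keep the observed distribution of $(W,Z)$. Independently of $Z$ given $W$, draw $G$ with probabilities $(\pi,\,p_1-\pi,\,p_0-\pi,\,1-p_0-p_1+\pi)$, which are non-negative by \eqref{eq:frechet}. Given $(W,Z,G)$, draw $Y(0)$ and $Y(1)$ independently from the distributions just described. This law satisfies \ref{a:ig} and reproduces $\nu_z$ and $\lambda_z$.
\end{proof}

\section{Proof of Proposition \ref{prop:span}}

The triples $(\pi,p_1,p_0)$ and $(\pi_{\LL},\pi_{\LD},\pi_{\DL})$ are related by an invertible linear map, so one is linearly independent if and only if the other is.

(I) Suppose that they are independent and that $F_z\ne H_z$ for both $z$. Both $\LD$ and $\DL$ are present, so \eqref{eq:mix} holds in both arms. Evaluating it at $\mathbb R$ and at a set $B$ with $F_z(B)\ne H_z(B)$ gives
\begin{equation}\label{eq:S3}
V_z=\spn(p_z,\pi)\qquad(z=0,1).
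\end{equation}
Since $\pi\notin\spn(p_0,p_1)$, we have $x\in\M$.

Conversely, let $x\in\M$. If some $g_z$ were absent, then $\pi=p_z\ne p_{1-z}$, so $g_{1-z}$ would be present. Then \eqref{eq:mix} would give $V_{1-z}\subseteq\spn(p_0,p_1)$, a contradiction. Hence \eqref{eq:mix} holds in both arms. If $\pi\in\spn(p_0,p_1)$, or if $F_z=H_z$, it gives $V_z\subseteq\spn(p_0,p_1)$, again a contradiction. As $p_0$ and $p_1$ are independent, (I) follows.

(II) By \eqref{eq:S3} and the independence of $\pi,p_0,p_1$, we have $V_0\cap V_1=\spn(\pi)$. Also $V_z=\spn(p_z,q_z)$, so $p_0,p_1,q_0$ is a basis of $V_0+V_1$ and the expansion of $q_1$ exists and is unique. The function $q_1-k_1p_1=k_0p_0+k_2q_0$ lies in $V_0\cap V_1$ and is not zero. It is therefore a non-zero multiple of $\pi$, and dividing by its mean gives $h$. The second equation in \eqref{eq:h} is \eqref{eq:mix}. Its solution is unique because $p_z$ and $h$ are independent.

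(III) If both strata are present, \ref{a:rel}, \ref{a:sep} and (I) give $x\in\M$. The converse is contained in (I). If $g_z$ is absent, then $\pi=p_z\le p_{1-z}$. \qed

\section{Proof of Theorem \ref{thm:bounds}}

(I) Let $x\notin\M$, so that $\pi=p$ by Proposition~\ref{prop:span}. If $p_z=p$, then $\lambda_z=\nu_z$. Otherwise $g_z$ is present, $p$ and $p_z-p$ are independent by \ref{a:rel}, and integrating $y$ in \eqref{eq:mix} shows that $\mu_z$ is the mean of $F_z$. In both cases $E_x\int y\,\lambda_z(dy)=n_z$. Moreover $c=c_L=c_U$, and this is positive by \ref{a:rel}.

Let $x\in\M$. Then $\lambda_z=\pi F_z=h(cH_z+\Gamma_z)$ and $E_x(h)=1$. Hence, on and off $\M$,
\begin{equation}\label{eq:S4}
E_x\int y\,(\lambda_1-\lambda_0)(dy)=\gamma+c\eta,
\end{equation}
and \eqref{eq:delta} follows from \eqref{eq:S1}.

We claim that, for $x\in\M$ and $t>0$,
\begin{equation}\label{eq:S5}
c_L\le t\le c_U\iff th\text{ satisfies \eqref{eq:frechet}, and }tH_z+\Gamma_z\ge0\text{ for }z=0,1.
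\end{equation}
Where $h>0$, and for sets with $H_z(B)>0$, the constraints on the right are those that define $c_L$ and $c_U$. Where $h=0$, the function $th$ equals the true $\pi$ and so satisfies \eqref{eq:frechet}. If $H_z(B)=0$, then $\Gamma_z(B)=cF_z(B)\ge0$. This proves \eqref{eq:S5}. Since $F_z\ne H_z$, some $B$ has $F_z(B)<H_z(B)$, and therefore $c_L>0$.

By Proposition~\ref{prop:span}, every law satisfying \ref{a:ig}--\ref{a:sep} with the same observed law has the same $\M$, $h$, $H_z$ and $\Gamma_z$. Its value of $c$ satisfies the right side of \eqref{eq:S5} on $\M$ and equals $E_x(p)$ elsewhere. It thus lies between $c_L$ and $c_U$.

Conversely, let $c'$ be measurable with $c_L\le c'\le c_U$. Outside $\M$ keep the true decomposition. On $\M$ put
\[
\pi'=c'h,\qquad F_z'=H_z+\Gamma_z/c',\qquad \lambda_z'=\pi'F_z'.
\]
By \eqref{eq:S5} and $\Gamma_z(\mathbb R)=0$, the function $\pi'$ satisfies \eqref{eq:frechet} and $F_z'$ is a probability measure. By \eqref{eq:h}, $\nu_z-\lambda_z'=(p_z-\pi')H_z\ge0$. Lemma~\ref{lem} now gives a law that satisfies \ref{a:ig} and \ref{a:er}, reproduces the observed law, and has $\pr(G=\LL\mid X)=c'$. On $\M$ it satisfies \ref{a:rel} because $\pi',p_0,p_1$ are independent, and \ref{a:sep} because $\Gamma_z\ne0$. Outside $\M$ it inherits both from the true law.

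The formulae for $c_L$ and $c_U$ follow from
\[
\min(p_0,p_1)=\pi+\min(\pi_{\LD},\pi_{\DL}),\qquad p_0+p_1-1=\pi-\pi_{\DD},\qquad
\frac{-\Gamma_z(B)}{H_z(B)}=c\Big\{1-\frac{F_z(B)}{H_z(B)}\Big\}.
\]

(II) Apply \eqref{eq:S4} to the law just constructed. Since $\lambda_z'\le\nu_z$, it gives
\[
|\gamma+c'\eta|\le E_x\int|y|\,(\nu_0+\nu_1)(dy)
\]
for every compatible $c'$. The left side $\Psi(\delta)$ of \eqref{eq:root} is therefore finite. For $\delta<\delta'$,
\[
(\delta'-\delta)E(c_L)\le\Psi(\delta)-\Psi(\delta')\le(\delta'-\delta)E(c_U).
\]
As $E(c_L)>0$, $\Psi$ has exactly one zero, $\Delta^+$. Every compatible $c'$ satisfies
\[
E(\gamma+c'\eta)-\Delta^+E(c')\le\Psi(\Delta^+)=0,
\]
with equality when $c'=c_U$ on $\{\eta>\Delta^+\}$ and $c'=c_L$ elsewhere. So $\Delta^+$ is the largest value of \eqref{eq:delta}, and by the same argument $\Delta^-$ is the smallest. Convex combinations of the two extremal functions are compatible, and \eqref{eq:delta} is continuous along them, so all intermediate values are attained.

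(III) By \eqref{eq:delta}, a compatible $c'$ yields the true value $\Delta_{\LL}$ if and only if
\[
E\{(c'-c)(\eta-\Delta_{\LL})\}=0.
\]
This holds for all $c'$ if $(c_U-c_L)(\eta-\Delta_{\LL})=0$ almost surely. Conversely, suppose it holds for all $c'$. Take $c'=c_U$ on $\{\eta>\Delta_{\LL}\}$ and $c_L$ elsewhere, then make the opposite choice, and subtract. This gives $E\{(c_U-c_L)|\eta-\Delta_{\LL}|\}=0$. Finally, $c_U-c_L$ equals $c(\epsilon_L+\epsilon_U)$ on $\M$ and zero elsewhere, and under monotonicity $\pr(X\in\M)=0$. \qed

\section{Proof of Theorem \ref{thm:point}}

By Proposition~\ref{prop:span}, the chosen condition holds almost everywhere on $\M$, and $\pi$ equals $ch$ on $\M$ and $\min(p_0,p_1)$ elsewhere. In view of \eqref{eq:delta}, it suffices to determine $c$ on $\M$ from the observed law.

Under (a), $c=c_U$, and under (b), $c=c_L$, by Theorem~\ref{thm:bounds}(I).

Under (c), dividing \eqref{eq:rho} by $c$ gives $h=l_1p_0p_1+l_2\min(p_0,p_1)$, with $l_1=(1-\rho)/c$ and $l_2=\rho/c$. The coefficients are identified by linear independence, and
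\[
c=1/(l_1+l_2),\qquad\rho=l_2/(l_1+l_2).
\]
Suppose that $p_1-p_0$ does not change sign, so that $\min(p_0,p_1)=p_z\ne0$ for some $z$. If $p_0p_1$ were a multiple of $p_z$, then by \eqref{eq:rho} so would $\pi$ be, contradicting \ref{a:rel}. The independence is therefore automatic.

Under (d), $ch(1-p_0-p_1+ch)=\theta(p_1-ch)(p_0-ch)$. Expanding and dividing by $c$ gives
\[
h=l_1h(p_0+p_1)-l_2h^2+l_3p_0p_1,\qquad l_1=1-\theta,\quad l_2=(1-\theta)c,\quad l_3=\theta/c.
\]
The coefficients are identified by linear independence. Hence $\theta=1-l_1$, while $c=l_2/l_1$ if $l_1\ne0$ and $c=1/l_3$ if $l_1=0$.

Under (e), let $U$ be the span of the functions $a\mapsto\pr(S=0,R\in B\mid Z=1,X=x,A=a)$. Exposed decedents are a mixture of types $\DL$ and $\DD$, with distinct component distributions that do not depend on $a$. The argument for \eqref{eq:S3} gives $U=\spn(\pi_{\DL},\pi_{\DD})$, and $h\notin U$ by the assumed independence. Since $p_0-th=\pi_{\DL}+(c-t)h$, the number $c$ is the only $t$ for which $p_0-th\in U$. \qed

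\section{Proof of Theorem \ref{thm:general}}

\emph{Necessity.} Take a law satisfying \ref{a:ig} and \ref{a:er}, and fix $x$ and $z$. If (i) fails, then $g_z$ is present, $p_z\ne0$, and $V_z\subseteq\spn(p_z,\pi)$ by \eqref{eq:mix}. If (ii) also fails, then $\dim V_z=2$, and $\pi$ and $p_z-\pi$ are independent. Evaluating \eqref{eq:mix} on the half-line that defines $q_z$ gives $q_z=t\pi+t'(p_z-\pi)$ for some $t,t'$. Therefore
\begin{equation}\label{eq:S6}
\nu_z=\pi(K_z+tD_z)+(p_z-\pi)(K_z+t'D_z).
\end{equation}
Comparing with \eqref{eq:mix} gives $F_z=K_z+tD_z$ and $H_z=K_z+t'D_z$. So $t,t'\in J_z$, and $\pi$ is admissible.

Let $n_z=E_x\int y\,\lambda_z(dy)$. If $\pi$ and $p_z$ are independent, \eqref{eq:mix} holds and shows that the mean of $F_z$ is $\mu_z$, so $n_z=n_z^-=n_z^+$. Otherwise, let $\lambda_z^-$ and $\lambda_z^+$ be the images under $Q_z$ of Lebesgue measure on $(0,\pi)$ and on $(p_z-\pi,p_z)$. Both have mass $\pi$ and are at most $\nu_z$. For every $y$,
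\[
\lambda_z((-\infty,y])\le\min\{\pi,\nu_z((-\infty,y])\}=\lambda_z^-((-\infty,y]),
\]
and similarly $\lambda_z((y,\infty))\le\lambda_z^+((y,\infty))$. The three measures have equal mass, so their first moments are ordered, and $n_z^-\le n_z\le n_z^+$ with the limits in \eqref{eq:trim}. By \eqref{eq:S1}, $\Delta_{\LL}\in I(\pi)$.

\medskip
\emph{Sufficiency.} Let $\pi$ be admissible and let $s_0,s_1\in[0,1]$. For each $x$ and $z$ we construct $\lambda_z$ that meets the requirements of Lemma~\ref{lem} and has $n_z=(1-s_z)n_z^-+s_zn_z^+$. Under (i), take $\lambda_z=\nu_z$; then $n_z=n_z^\pm$, and \eqref{eq:S2} is not required. Suppose from now on that (i) fails, so that $p_z\ne0$.

Under (iii), $\pi$ and $p_z$ are independent, because $q_z\notin\spn(p_z)$. Evaluating $\nu_z=p_zK_z+q_zD_z$ at $\mathbb R$ gives $K_z(\mathbb R)=1$ and $D_z(\mathbb R)=0$. Thus $F_z=K_z+tD_z$ and $H_z=K_z+t'D_z$ are probability measures. By \eqref{eq:S6}, $\lambda_z=\pi F_z$ satisfies \eqref{eq:S2}, and $n_z=n_z^\pm$.

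Under (ii), $\nu_z=p_zP$ for the probability measure $P=E_x(\nu_z)/E_x(p_z)$. If $\pi$ and $p_z$ are independent, take $\lambda_z=\pi P$. Then \eqref{eq:S2} holds with $F_z=H_z=P$, and again $n_z=n_z^\pm$. Otherwise $\pi=\ell p_z$ for a constant $\ell\in[0,1)$, and we take $\lambda_z=(1-s_z)\lambda_z^-+s_z\lambda_z^+$. Here $Q_z(u)$ is the $u/p_z$ quantile of $P$, so $\lambda_z$ is $p_z$ times a measure of mass $\ell$ that is at most $P$ and does not depend on $a$. Hence \eqref{eq:S2} holds, and $n_z$ has the required value.

These choices are measurable in $x$ by Section S1. Lemma~\ref{lem} gives a law that satisfies \ref{a:ig} and \ref{a:er} and has the prescribed $\pi$ and observed law. Taking $s_1=s$ and $s_0=1-s$, its value of $\Delta_{\LL}$ runs through $I(\pi)$ as $s$ runs through $[0,1]$. The final assertion follows because, given the observed law, $\pi$ determines the distribution of $G$ given $W$. \qed

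\section{Proof of Theorem \ref{thm:ni} and Proposition \ref{prop:logit}}

By \ref{a:rho}, $\pi>0$ and
\[
1-\pi/p_z=1-(1-\rho)p_{1-z}-\rho\min(1,p_{1-z}/p_z)=(1-\rho)u_z+\rho v_z.
\]
By \ref{a:ig} this is the proportion of type $g_z$ among survivors in arm $z$ given $W$. Hence \ref{a:ni} gives
\[
m_z=\mu_{z,\LL}+b_z(1-\pi/p_z)=\mu_{z,\LL}+\beta_zu_z+\beta_z'v_z,
\]
and subtraction gives \eqref{eq:reg}. If two laws with the same observed law had different values of $\tau(x)$, the difference of their equations \eqref{eq:reg} would place $1$ in $\spn(u_0,u_1,v_0,v_1)$. This proves (I). In case (II), both $\mu_{0,\LL}$ and $\mu_{1,\LL}=\mu_{0,\LL}+\tau$ are constant in $a$, and the same argument identifies each of them. In case (III), all compatible laws share the same non-zero pair $(\beta_z,\beta_z')$. Hence they share $b_z=\beta_z+\beta_z'$, which is not zero, and $\rho=\beta_z'/b_z$. Finally, \eqref{eq:S1} gives $\Delta_{\LL}=E(\pi\tau)/E(\pi)$, and $\rho$ determines $\pi$. This proves Theorem~\ref{thm:ni}.

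For Proposition~\ref{prop:logit}, model \eqref{eq:lin} implies \ref{a:ni} with $\tau=\Delta_{\LL}$, so it suffices to verify the rank condition in (I). Suppose that $1\in\spn(u_0,u_1,v_0,v_1)$ at some $x$. One of the events $\{p_1\ge p_0\}$ and $\{p_0\ge p_1\}$ has positive probability given $X=x$; by symmetry take the first. Since $A$ has a continuous distribution, there are constants $l_1,l_2,l_3$ such that
\[
1=l_1(1-p_1)+l_2(1-p_0)+l_3(1-p_0/p_1)
\]
for uncountably many $a$. With $p_z$ given by \eqref{eq:logit}, the right side is real analytic in $a$, so the identity holds on all of $\mathbb R$. Since $\xi_{02}\xi_{12}>0$, both $p_0$ and $p_1$ tend to $1$ as $a$ tends to one of $\pm\infty$. The right side then tends to $0$, a contradiction. \qed

\end{document}
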